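# Minimum labeling in random order: How fast do simple connectivity algorithms converge?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several of the simplest parallel algorithms for connected components let each vertex point to the smallest vertex it has heard of, and use these pointers to take shortcuts. Their running times are logarithmic in experiments, but for five of them no logarithmic bound on general graphs has been proved. These are Hash-to-Min, the alternating large-star/small-star algorithm, Burkhardt's label propagation algorithm, and Algorithms P and A of Liu and Tarjan. We prove that each of the five finishes in $O(\log n)$ rounds with high probability on every $n$-vertex graph when the vertices are numbered in a uniformly random order. The order is drawn once, the algorithms are unchanged, and the bound is optimal. For an arbitrary numbering, we prove that Hash-to-Min and Burkhardt's algorithm finish in $2^{O(\sqrt{\log n})}$ rounds, the first sublinear bounds for either on general graphs.

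## 1. Introduction

Finding the connected components of a very large graph is a basic step in clustering and in record linkage. The classical parallel algorithms for this task take logarithmic time [12], but the algorithms run on large data sets are often simpler [4, 7, 11]. Each vertex remembers the smallest identifier it has seen. In each round, vertices pass these identifiers to their neighbors and follow them to skip over long paths. Eventually every vertex knows the smallest vertex of its component.

Such algorithms are easy to state and have been hard to analyze. The classical proofs follow a family of trees that only grow and merge. In the simpler algorithms, a vertex can leave one tree for another, and a tree that was almost flat can become deep again.

Here we analyze them by working backward in time. If a vertex still has work to do, then it was recently the target of a pointer from a larger vertex that also had work to do. A long run therefore leaves behind a long decreasing chain of pointers. When the identifiers are in random order, each pointer of such a chain divides the identifier by a constant factor on average. This remains true even though the algorithm has used the same identifiers to decide where its pointers go.

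Our main result, Theorem 1, is an optimal $O(\log n)$ bound for five algorithms on every graph, for all but a vanishing fraction of the numberings. Theorem 2 gives a weaker bound for every numbering.

### 1.1. Related literature

Earlier work falls into three groups.

The first group introduced the algorithms that we study.

- Rastogi, Machanavajjhala, Chitnis and Das Sarma [11] introduced *Hash-to-Min*. They proved an $O(\log n)$ bound for paths, studied its communication under a random vertex order, and conjectured a bound logarithmic in the diameter $d$ for all graphs. Andoni, Song, Stein, Wang and Zhong [1] disproved the bound in terms of $d$. This left open whether $O(\log n)$ rounds suffice on general graphs, where the known bound is $O(d)$.
- Kiveris, Lattanzi, Mirrokni, Rastogi and Vassilvitskii [7] introduced the *large-star* and *small-star* operations. They proved an $O(\log^2 n)$ bound for a two-phase schedule and left open the round complexity of simply alternating the two operations.
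- Liu and Tarjan [9] introduced a family of algorithms and conjectured logarithmic bounds for several members, including *Algorithms P and A*. The revised version [10] proves $O(\log^2 n)$ for A and does not prove a bound for P.
- Burkhardt [4] introduced an algorithm that replaces every arc by one arc in each round. He conjectured that it takes $O(\log n)$ rounds and proved this for paths.

The second group obtains logarithmic bounds for other algorithms. Some allow only the roots of trees to be reattached [10, 12], and others draw fresh randomness in every phase [8]. More elaborate algorithms are faster still when the diameter is small [1, 2]. Our purpose is to determine the speed of the simple algorithms as they stand.

The third group analyzes other procedures driven by a single random order. Cohen [5] used the fact that a running minimum changes only logarithmically often. Blelloch, Fineman and Shun [3] and Fischer and Noever [6] bounded the parallel depth of the random greedy independent set algorithm through chains of dependencies. Our strategy for Theorem 1 is of this kind.

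### 1.2. Road map for the paper

Section 2 defines the algorithms, and Section 3 states the results. Section 4 treats random identifiers, and Section 5 treats arbitrary identifiers. Section 6 lists open questions.

## 2. Formal definition of the algorithms

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices. The *identifiers* are a bijection from $V$ to $\{1,\dots,n\}$, and we compare vertices by their identifiers. Rounds are numbered $t=0,1,2,\dots$, and round $t$ leads from time $t$ to time $t+1$.

### 2.1. Algorithms that rewire the graph

The first three algorithms produce graphs $G_0=G,G_1,G_2,\dots$ on $V$. Write $N_t[v]$ for the closed neighborhood of $v$ in $G_t$. The *pointer* of $v$ at time $t$ is
$$\pi_t(v)=\min N_t[v],$$
and $v$ is a *root* if $\pi_t(v)=v$.

**Hash-to-Min** [11]. Each vertex holds a set $C_t(v)$, with $C_0(v)=N_0[v]$. In round $t$, each $v$ sends $C_t(v)$ to the vertex $m=\min C_t(v)$, and sends $\{m\}$ to every member of $C_t(v)$. Then $C_{t+1}(v)$ is the union of the sets that $v$ receives. The relation $u\in C_t(v)$ is symmetric, and $G_t$ is its graph with the loops removed.

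**The alternating algorithm** [7]. In a *large-star* round, each $v$ joins its larger neighbors to $\pi_t(v)$. In a *small-star* round, each $v$ joins itself and its smaller neighbors to $\pi_t(v)$. The new graph consists of these edges, without loops. The two kinds of rounds alternate.

**Burkhardt's algorithm** [4]. The state consists of a multiset of arcs and a label $l_t(v)$ for each vertex. Initially both orientations of each edge are present, and $l_0=\pi_0$. In round $t$, an arc $(v,u)$ with $u\ne l_t(v)$ is replaced by $(u,l_t(v))$ and proposes $l_t(v)$ to $u$. An arc $(v,u)$ with $u=l_t(v)$ is reversed. Each vertex then takes the minimum of its label and its proposals. The graph $G_t$ is the underlying simple graph of the arcs.

For these three algorithms, the *running time* $T$ is the first time at which $G_t$ is a star centered at the smallest vertex. For example, the alternating algorithm turns the path with edges $13,34,24$ into $13,14,24$ and then into $13,14,12$, so $T=2$.

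### 2.2. Algorithms that hook and shortcut

The other two algorithms [9, 10] keep a parent $p_t(v)$ for each vertex, with $p_0(v)=v$. In round $t$ they compute intermediate parents $h_t(v)\le p_t(v)$ and then set
$$p_{t+1}=h_t\circ h_t .$$

**Algorithm P** uses
$$h_t(x)=\min\bigl(\{p_t(x)\}\cup\{p_t(b): ab\in E,\ p_t(a)=x\}\bigr).$$

**Algorithm A** keeps an edge set $E_t$, with $E_0=E$, and uses
$$h_t(x)=\min\bigl(\{p_t(x)\}\cup\{b: xb\in E_t\}\bigr).$$
It obtains $E_{t+1}$ by replacing each edge $ab\in E_t$ with $p_{t+1}(a)p_{t+1}(b)$ and deleting loops.

Both algorithms stop after the first round in which no parent changes, and $T$ is the number of rounds executed. For the analysis, we define the pointers to be $\pi_t=h_t$ for Algorithm P and $\pi_t=p_t$ for Algorithm A.

## 3. Statement of results

### 3.1. Random identifiers

**Theorem 1** (Random identifiers). *Run any of the five algorithms of Section 2 on any connected graph with $n$ vertices, with uniformly random identifiers. For every integer $k\ge1$,*
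$$\mathbb P\bigl(T>7k+\lceil\log_2 n\rceil+1\bigr)\le n^{32}\,2^{-k}.$$
*In particular $\mathbb E T=O(\log n)$, and for every fixed $\gamma>0$ we have $T=O(\log n)$ with probability at least $1-n^{-\gamma}$.*

**Remark 1.** The order $\log n$ is optimal. On a path, each of the five algorithms needs $\Omega(\log n)$ rounds for every numbering, because one round increases the distance that information has traveled by at most a constant factor; see [10, Theorem 1] and [8, Theorem 7.1]. We have not tried to make the constants small.

**Remark 2.** The same bound holds for disconnected graphs. Components evolve independently, and their sizes satisfy $\sum_i n_i^{32}\le n^{32}$.

**Remark 3.** The algorithms use identifiers only through comparisons. A random order can therefore be supplied in advance by giving each vertex an independent key of $O(\log n)$ bits. With this one initial step, all five algorithms take logarithmically many rounds on every input, with high probability.

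### 3.2. Arbitrary identifiers

**Theorem 2** (Arbitrary identifiers). *For every connected graph with $n$ vertices and every choice of identifiers, Hash-to-Min and Burkhardt's algorithm have running time*
$$T\le 2^{(4+o(1))\sqrt{\log_2 n}} .$$

**Remark 4.** The conjectures in [4, 9] are stated without an assumption on the numbering. Theorem 1 proves them for all but an $n^{-\gamma}$ fraction of the numberings of each graph. We do not prove a logarithmic bound for every numbering.

Both proofs start from the backward chains of Proposition 1. Its proof extends an observation used by Liu and Tarjan [10], that a root which gains no child soon ceases to be a root. The proof of Theorem 2 also measures the progress of a vertex by the difference between its identifier and that of its pointer. Liu and Tarjan used this quantity for Algorithm A, following Tarjan and van Leeuwen [13]. Their argument sums along disjoint paths in a forest. In our setting one vertex can keep several others in use, so we use a different counting argument.

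## 4. Random identifiers

In Section 4.1 we give a common description of the three rewiring algorithms. In Section 4.2 we show that a long run produces a long chain of pointers, and in Section 4.3 we show that long chains are unlikely.

### 4.1. Large and small moves

Let $ab$ be an edge of $G_t$ with $a<b$. Call it a *pointer edge* if $\pi_t(b)=a$. We define two moves.

- A *large move* produces the edge $\{\pi_t(a),b\}$.
- A *small move* produces $ab$ itself if $ab$ is a pointer edge, and produces $\{\pi_t(b),a\}$ otherwise.

**Lemma 1.** *Each of the three rewiring algorithms has the following properties.*

*(i) In round $t$, every edge of $G_t$ makes one or both moves, and $G_{t+1}$ consists of the edges produced.*

*(ii) If a pointer edge makes only a small move, then it makes a large move in the next round.*

*(iii) If an edge that is not a pointer edge makes only a large move, then the edge it produces makes a small move in the next round.*

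*Proof.* In the alternating algorithm, all edges make large moves in large-star rounds and small moves in small-star rounds.

For Hash-to-Min, we first check that $\min C_t(v)=\pi_t(v)$, that is, that $C_t(v)$ has an element no larger than $v$. This holds at time $0$. If it holds at time $t$, choose any $v\in C_t(u)$. Then $u\in C_t(v)$ by symmetry, so $u$ receives $\min C_t(v)\le u$.

Hence $G_{t+1}$ consists of the pairs $\{\pi_t(v),u\}$ with $u\in C_t(v)$, apart from loops. So every edge makes a large move, and every edge that is not a pointer edge also makes a small move. A pointer edge makes a small move exactly when its larger end $b$ belongs to $C_t(b)$. Statements (ii) and (iii) are vacuous.

For Burkhardt's algorithm, assume inductively that $l_t=\pi_t$. Call an arc *upward* if its head is larger than its tail, and *downward* otherwise. An upward arc makes a large move and becomes a downward arc. A downward arc makes a small move. It becomes upward if it lies on a pointer edge, and otherwise it stays downward. This gives (i)–(iii).

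It remains to check that $l_{t+1}=\pi_{t+1}$. The smaller neighbors of $u$ in $G_{t+1}$ are the vertices proposed to $u$, and possibly $\pi_t(u)$. If $u$ is not a root, then either move of its pointer edge gives it a neighbor no larger than $\pi_t(u)$. So $\pi_{t+1}(u)$ is the minimum of $\pi_t(u)$ and the proposals, which is $l_{t+1}(u)$. ∎

A *center* at time $t$ is a vertex with a larger neighbor in $G_t$.

**Lemma 2.** *The following hold for each rewiring algorithm.*

*(a) $\pi_{t+1}(u)\le\pi_t(u)$, and $\pi_{t+1}(u)=\pi_t(v)$ for some $v\in N_t[u]$.*

*(b) Every center at time $t+1$ equals $\pi_t(v)$ for some $v$, and is a center at time $t$.*

*(c) Every $G_t$ is connected.*

*(d) $\pi_{t+2}(v)\le\pi_t(\pi_t(v))$.*

*Proof.* If $u$ is not a root, its pointer edge produces an edge from $u$ to $\pi_t(u)$ or to $\pi_t(\pi_t(u))$. This gives the inequality in (a).

When an edge $ab$ with $a<b$ makes a move, the smaller end of the new edge is $\pi_t(a)$ or $\pi_t(b)$, and the larger end is $a$ or $b$. This gives the rest of (a). Since $\pi_t(a)$ and $\pi_t(b)$ are centers at time $t$, it also gives (b).

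By induction on $v$, the first sentence of the proof shows that $v$ and $\pi_t(v)$ are connected in $G_{t+1}$. It follows that the two ends of each edge of $G_t$ are connected in $G_{t+1}$, which proves (c).

For (d), assume that $v$ is not a root. By Lemma 1(ii), its pointer edge at time $t$ makes a large move in round $t$ or in round $t+1$. Now apply (a). ∎

Both moves preserve a pointer edge whose smaller end is a root. In particular, $G_t=G_T$ for all $t\ge T$.

### 4.2. Long runs produce long chains

We define a set $L_t$ of *live* vertices for each algorithm.

- For a rewiring algorithm, $L_t$ is the set of centers at time $t$ if $t<T$, and $L_t=\varnothing$ if $t\ge T$.
- For Algorithm A, $L_t$ is the set of ends of edges in $E_t$.
- For Algorithm P, let $\Lambda_t=p_t(V)$ be the set of parents, and put $L_t=\{h_t(y):y\in\Lambda_t,\ h_t(y)\ne y\}$.

In every case,
$$L_t=\varnothing\quad\Longrightarrow\quad T\le t+\lceil\log_2n\rceil+1. \tag{4.1}$$
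For the rewiring algorithms this is immediate. For Algorithm A, once no edges remain, each round replaces parents by grandparents, and $\lceil\log_2 n\rceil$ such rounds flatten any forest. For Algorithm P, the equality $L_t=\varnothing$ means that $h_t$ fixes every member of $\Lambda_t$. Then $h_t=p_t=p_{t+1}$, and the algorithm stops.

**Proposition 1** (Every live vertex has a recent predecessor). *Fix any identifiers, and let $t\ge7$ and $x\in L_t$. There are a vertex $w>x$ and times $s,t'$ such that*
$$w\in L_{t'}\qquad\text{and}\qquad \pi_s(w)=x .$$
*For the rewiring algorithms, we can take $t'=t-7$ and $t-7\le s\le t$. For Algorithms A and P, we can take $t'\in\{t-2,t-1\}$ and $s\in\{t-1,t\}$.*

*Proof for the rewiring algorithms.* Put $t'=t-7$, and suppose for contradiction that

$(*)$ no center at time $t'$, other than $x$, has pointer $x$ at any time in $[t',t]$.

By Lemma 2(b), every center at a later time is a center at time $t'$.

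*Step 1: no vertex acquires the pointer $x$ between times $t'$ and $t$.* Suppose that $\pi_{r+1}(u)=x<\pi_r(u)$ with $t'\le r<t$. Then $u\ne x$, so by $(*)$ the vertex $u$ is not a center at time $r$. By Lemma 2(a), $x=\pi_r(v)$ for a neighbor $v$ of $u$. This neighbor is smaller than $u$, so it is a center, and $(*)$ forces $v=x$. But then $\pi_r(u)\le x$, a contradiction.

*Step 2: $x$ is a root at time $t-3$, and hence at all earlier times.* By Lemma 2(b), $x=\pi_{t-1}(v)$ for some $v$. By Step 1, $\pi_{t-3}(v)=x$. Lemma 2(d) gives $x=\pi_{t-1}(v)\le\pi_{t-3}(x)$.

*Step 3: if $t'\le r\le t-5$, then every neighbor $b$ of $x$ in $G_r$ has $\pi_r(b)=x$.* Otherwise $\pi_r(b)<x<b$, so $xb$ is not a pointer edge. If it makes a small move in round $r$, then $x$ gains a smaller neighbor. If it does not, then its large move reproduces $xb$, and by Lemma 1(iii) it makes a small move in round $r+1$. Either way $x$ is not a root at time $r+2\le t-3$, contrary to Step 2.

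By $(*)$ and Step 3,

$(**)$ no center at time $t'$ is adjacent to $x$ at time $t'$, $t'+1$ or $t'+2$.

*Step 4.* The graph $G_{t'}$ is connected, and $x$ is a root. Since $t'<T$, this graph is not a star centered at $x$. So some neighbor $b$ of $x$ has another neighbor $a\neq x$. By $(**)$, the vertex $b$ is not a center. Hence $a<b$, and $a$ is a center. By Step 3, $\pi_{t'}(b)=x<a$, so $ab$ is not a pointer edge.

A small move of $ab$ would make $a$ adjacent to $x$, contrary to $(**)$. So $ab$ makes only a large move, and it produces $a'b$, where $a'=\pi_{t'}(a)$. The vertex $a'$ is a center at time $t'$, and $a'\ne x$ by $(*)$.

The edge $xb$ is still present at time $t'+1$, so $\pi_{t'+1}(b)=x$ by Step 3. By Lemma 1(iii), the edge $a'b$ now makes a small move. This makes $a'$ adjacent to $x$ at time $t'+2$, contrary to $(**)$. ∎

*Proof for Algorithm A.* Since $x\in L_t$, we have $x=p_t(v)$ for some $v\in L_{t-1}$. If $v\ne x$, take $w=v$.

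Suppose instead that $v=x$. Then $h_{t-1}(x)=x$, so $x$ has no smaller neighbor in $E_{t-1}$. Since $x\in L_{t-1}$, there is an edge $v'b\in E_{t-2}$ with
$$p_{t-1}(v')=x\ne p_{t-1}(b).$$
If $v'=x$, then $p_{t-1}(b)\le h_{t-2}(b)\le x$, and so $p_{t-1}(b)$ is a smaller neighbor of $x$ in $E_{t-1}$. This is impossible. Thus $v'\ne x$, and we take $w=v'$. ∎

*Proof for Algorithm P.* Say that $a$ is *hooked* in round $r$ if $h_r(a)<p_r(a)$. In that case $a\in\Lambda_r$, and so $h_r(a)\in L_r$. We use the following observation:
$$p_{r+1}(a)=y\notin L_r\quad\Longrightarrow\quad h_r(y)=y\ \text{ and }\ p_r(a)=y. \tag{4.2}$$
Indeed, $h_r(a)$ belongs to $\Lambda_r$ and is mapped to $y$ by $h_r$. Since $y\notin L_r$, we must have $h_r(a)=y=h_r(y)$. For the same reason $a$ is not hooked, so $p_r(a)=y$.

Write $x=h_t(y)$ with $y\in\Lambda_t$ and $y>x$. If $y\in L_{t-1}\cup L_{t-2}$, take $w=y$. So assume otherwise.

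By (4.2), we have $h_{t-1}(y)=y$, and hence $p_t(y)=y$. As $h_t(y)=x$, there is an edge $ab\in E$ with $p_t(a)=y$ and $p_t(b)=x$. Two applications of (4.2) give
$$p_{t-1}(a)=p_{t-2}(a)=y .$$
Because $h_{t-1}(y)=y$, the edge $ab$ forces $p_{t-1}(b)\ge y$. The same edge also gives
$$h_{t-2}(p_{t-2}(b))\le y. \tag{4.3}$$
Put $u=h_{t-1}(b)$, so that $h_{t-1}(u)=x$. There are three cases.

**Case 1.** The vertex $b$ is not hooked in round $t-1$. Then $u=p_{t-1}(b)\ge y$. Since $h_{t-1}(y)=y\ne x$, we have $u>y$. If $u\notin L_{t-2}$, then (4.2) gives $p_{t-2}(b)=u=h_{t-2}(u)$, contrary to (4.3). So $u\in L_{t-2}$, and we take $w=u$.

**Case 2.** The vertex $b$ is hooked in round $t-1$, and $u\ne x$. Then $u\in L_{t-1}$, and we take $w=u$.

**Case 3.** The vertex $b$ is hooked in round $t-1$, and $u=x$. Then $b\in\Lambda_{t-1}$ and $b\ge p_{t-1}(b)\ge y$. Since $h_{t-1}(b)=x$ and $h_{t-1}(y)=y$, we have $b>y$. If $b\notin L_{t-2}$, apply (4.2) to a vertex whose parent at time $t-1$ is $b$. This gives $h_{t-2}(b)=b$, and hence $p_{t-2}(b)=b$, contrary to (4.3). So $b\in L_{t-2}$, and we take $w=b$. ∎

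### 4.3. Long chains are unlikely

In this subsection the identifiers are uniformly random.

**Proposition 2** (Probability of a chain). *Fix a vertex $v_0\in V$ and times $s_0,\dots,s_{k-1}$, and define $v_{i+1}=\pi_{s_i}(v_i)$. For each of the five algorithms and every integer $q\ge1$,*
$$\mathbb P(v_0>v_1>\dots>v_k)\le n^q\Bigl(\frac{2}{q+1}\Bigr)^k .$$

We reveal the vertices in decreasing order of their identifiers. For $1\le j\le n$, let $\mathcal F_j$ be generated by the ordered list of the vertices with identifiers $j,\dots,n$. Let $Z=Z_j$ be the set of remaining vertices. Given $\mathcal F_j$, the order on $Z$ is uniform.

Fix the list, and consider a vertex $f$ that may depend on the order on $Z$. We say that $f$ is

- *fixed* if there is $z\notin Z$ such that $f=z$ for every order on $Z$;
- *low* if there is $z\in Z$ such that $f\le z$ for every order on $Z$.

We say that $f$ is *anchored* if it is fixed or low, and we call $z$ an *anchor* of $f$. The point of the definition is that the anchor is chosen before the order on $Z$ is known. The next lemma is proved after Proposition 2.

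**Lemma 3.** *For each of the five algorithms, every $j$ and every list, all the pointers $\pi_t(v)$ are anchored.*

We record three elementary rules.

- **(R1)** If $f$ is low and $g\le f$ for every order on $Z$, then $g$ is low.
- **(R2)** Every constant vertex is anchored, and so is the minimum of a given finite family of anchored vertices.
- **(R3)** Suppose that $f$ is anchored, and that $\varphi(v)$ is anchored and satisfies $\varphi(v)\le v$ for every $v\in V$. Then $\varphi(f)$ is anchored.

For (R2), the minimum is low if some member is low, and is fixed otherwise. For (R3), use the hypothesis on $\varphi$ if $f$ is fixed, and use (R1) if $f$ is low.

*Proof of Proposition 2.* Let $R_i$ be the identifier of $v_i$, and let $D_i$ be the event $\{v_0>\dots>v_i\}$.

Condition on $\mathcal F_j$. By Lemma 3 and (R3), every $v_i$ is anchored. If $v_i$ is fixed, then so are $v_0,\dots,v_{i-1}$, by (R1). Therefore
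$$D_i\cap\{R_i=j\}\in\mathcal F_j .$$

On this event, $v_i$ is the smallest vertex outside $Z_j$. If $v_{i+1}$ is fixed, then $v_{i+1}=v_i$, and $D_{i+1}$ fails. Otherwise $j\ge2$, and $v_{i+1}$ is at most its anchor. The identifier of that anchor is conditionally uniform on $\{1,\dots,j-1\}$, so
$$\mathbb E\bigl[R_{i+1}^q\mathbf 1_{D_{i+1}}\mid\mathcal F_j\bigr]\le\frac1{j-1}\sum_{l=1}^{j-1}l^q\le\frac{j^{q+1}}{(j-1)(q+1)}\le\frac{2j^q}{q+1}.$$
Summing over $j$ gives
$$\mathbb E\bigl[R_{i+1}^q\mathbf 1_{D_{i+1}}\bigr]\le\frac{2}{q+1}\,\mathbb E\bigl[R_i^q\mathbf 1_{D_i}\bigr].$$
The result follows by iteration, since $R_0\le n$ and $R_k\ge1$. ∎

*Proof of Lemma 3.* In each case we use induction on $t$. We call an object *determined* if it does not depend on the order on $Z$. Note that if $f$ is anchored and $x\notin Z$, then it is determined whether $f=x$.

*Algorithm P.* Suppose that every $p_t(v)$ is anchored. If $x\in Z$, then $h_t(x)\le x$ is low. If $x\notin Z$, then the set $\{a:p_t(a)=x\}$ is determined, so $h_t(x)$ is anchored by (R2). By (R3), every $p_{t+1}(v)$ is anchored.

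*Algorithm A.* Follow the two ends of each original edge through time. Keep the loops, which have no effect on $h_t$. Suppose that all parents and all ends are anchored at time $t$. If $x\in Z$, then $h_t(x)$ is low. If $x\notin Z$, then the set of edges with an end at $x$ is determined, so $h_t(x)$ is anchored by (R2). By (R3), the parents and the ends at time $t+1$ are anchored.

*The rewiring algorithms.* The state is a collection of pairs of vertices. These are edges for the alternating algorithm, arcs for Burkhardt's algorithm, and the pairs $(v,u)$ with $u\in C_t(v)$ for Hash-to-Min, where $u=v$ is allowed. We prove two statements together: all pointers are anchored, and the collection of pairs with both entries outside $Z$ is determined. Both hold at time $0$, by (R2).

Assume them at time $t$. If $\pi_t(v)$ is fixed, then $N_t[v]$ is disjoint from $Z$, so all pairs involving $v$ are determined.

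Each pair at time $t+1$ is formed by some vertex $v$ from $\pi_t(v)$ and an old pair involving $v$, and it has $\pi_t(v)$ as an entry. Hence the new pairs outside $Z$ are exactly those formed by vertices with fixed pointers. They are therefore determined.

If $\pi_t(u)$ is low, then so is $\pi_{t+1}(u)$, by (R1). Suppose that $\pi_t(u)$ is fixed. The edges at $u$ are determined, and it is determined which of them are pointer edges. By the description in the proof of Lemma 1, their moves are determined too. Only these moves can give $u$ a smaller neighbor in $G_{t+1}$. Thus $\pi_{t+1}(u)$ is the minimum of $u$ and a determined family of pointers $\pi_t(v)$, and it is anchored by (R2). ∎

*Proof of Theorem 1.* Suppose that $L_{7k}\ne\varnothing$. Starting from a vertex $x_0\in L_{7k}$, apply Proposition 1 a total of $k$ times. This is possible because each application goes back at most seven rounds. We obtain vertices $x_0<x_1<\dots<x_k$ and times $s_0,\dots,s_{k-1}$ with
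$$x_i=\pi_{s_i}(x_{i+1})\qquad(0\le i<k).$$

Each application allows at most eight choices of the pair $(s,t')$. So the sequence $(s_0,\dots,s_{k-1})$ belongs to a deterministic set of size at most $8^k$. There are $n$ choices for $x_k$.

Read the chain from $x_k$ down to $x_0$. A union bound and Proposition 2 with $q=31$ give
$$\mathbb P(L_{7k}\ne\varnothing)\le n\cdot8^k\cdot n^{31}\,16^{-k}=n^{32}\,2^{-k}.$$
Together with (4.1), this proves the theorem. ∎

## 5. Arbitrary identifiers

We now prove Theorem 2. The idea is that a chain of pointers cannot be traced back very far without meeting a vertex whose own pointer is advancing quickly, and no vertex can advance quickly for long.

Identify each vertex with its identifier, and define the *gap*
$$g_t(v)=v-\pi_t(v)\in\{0,\dots,n-1\}.$$
By Lemma 2, gaps are nondecreasing in $t$, and
$$g_{s+2}(w)\ge g_s(w)+g_s(\pi_s(w)). \tag{5.1}$$

Put $k=\lceil\sqrt{\log_2n}\,\rceil+1$ and $B=2^k$. For $t\ge7$, call the pair $(v,t)$ *productive* if
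$$g_{t+2}(v)>(1+1/B)\,g_{t-7}(v).$$

**Lemma 4.** *(a) Each vertex belongs to at most $9(1+2B\ln n)$ productive pairs.*

*(b) Suppose that $\pi_s(w)=x<w$ with $t-7\le s\le t$, and that neither $(w,t)$ nor $(x,t)$ is productive. Then*
$$g_{t-7}(w)\ge\max\{1,\ (B/2)\,g_t(x)\}.$$

*Proof.* Consider the times $t$ in one residue class modulo $9$. The intervals $[t-7,t+2]$ have disjoint interiors. After the first productive time in the class, the gap is at least $1$. Each further productive time multiplies it by more than $1+1/B$. Since gaps are less than $n$ and $\ln(1+1/B)\ge1/(2B)$, part (a) follows.

For (b), we have $g_{t+2}(w)\ge g_s(w)\ge1$. As $(w,t)$ is not productive, $g_{t-7}(w)$ is positive, and so it is at least $1$. Using first that $(x,t)$ is not productive, then (5.1), and then that $(w,t)$ is not productive, we get
$$g_t(x)\le2g_s(x)\le2\bigl(g_{s+2}(w)-g_s(w)\bigr)\le\frac2B\,g_{t-7}(w).\qquad∎$$

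*Proof of Theorem 2.* Fix $t_0\ge0$, and let $x\in L_t$ with $t\ge t_0+7k$. Proposition 1 gives vertices $x=x_0<x_1<\dots<x_k$ with $x_i\in L_{t-7i}$ and
$$x_i=\pi_{s_i}(x_{i+1}),\qquad t-7i-7\le s_i\le t-7i\qquad(0\le i<k).$$
The live sets decrease with time, so every $x_i$ belongs to $L_{t_0}$.

We claim that for some $i<k$, one of the pairs $(x_i,t-7i)$ and $(x_{i+1},t-7i)$ is productive. Otherwise Lemma 4(b) gives $g_{t-7}(x_1)\ge1$, and then
$$g_{t-7k}(x_k)\ge(B/2)^{k-1}=2^{(k-1)^2}\ge n,$$
which is impossible.

Charge $(x,t)$ to one such productive pair. We can recover $(x,t)$ from that pair if we know the index $i$, which of the two alternatives occurred, and the offsets $t-7l-s_l$ for $l\le i$. So each productive pair is charged at most $2k8^k$ times. By Lemma 4(a),
$$\sum_{t\ge t_0+7k}|L_t|\le K\,|L_{t_0}|,\qquad\text{where } K=18k\,8^k(1+2B\ln n).$$

Since $|L_t|$ is nonincreasing, it follows that
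$$|L_{t_0+7k+\lceil2K\rceil}|\le|L_{t_0}|/2 .$$
After $\lfloor\log_2n\rfloor+1$ such halvings, the live set is empty. Hence
$$T\le(7k+\lceil2K\rceil)(\lfloor\log_2 n\rfloor+1)=2^{(4+o(1))\sqrt{\log_2n}}.\qquad∎$$

## 6. Discussion and future directions

Theorem 1 determines the order of the running time of all five algorithms under random identifiers. Its proof uses two properties of an algorithm: every live vertex has a recent predecessor, and every pointer is anchored. It never bounds the depth of a tree. The same two properties could be checked for other minimum labeling algorithms.

For arbitrary identifiers, the loss in Theorem 2 comes from the factor $8^k$. It allows for the possibility that one vertex keeps several successive pointers alive, that each of these does the same, and so on. We expect that such branching cannot persist.

**Conjecture 1.** *Hash-to-Min and Burkhardt's algorithm finish in $(\log n)^{O(1)}$ rounds for every graph and every choice of identifiers.*

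In an implementation, the order is usually obtained from a hash function. The proof of Proposition 2 conditions on all the larger identifiers, and so it uses full independence.

**Open Problem 1.** *Does Theorem 1 remain true if the order is induced by $O(\log n)$-wise independent keys?*

Finally, the lower bound in Remark 1 comes from graphs of large diameter, and many graphs that arise in practice have small diameter.

**Open Problem 2.** *With random identifiers, determine the largest expected running time of Hash-to-Min on graphs with $n$ vertices and diameter $d$.*
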